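\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathcal C}

\begin{document}

\title{Optimality of Conference Matrix Codes and\\ New Upper Bounds on Sizes of Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $A(n,d)$ for the largest size of a binary code with length $n$ and distance $d$, and $A(n,d,w)$ for the analogous quantity for codes of constant weight $w$. We prove that $A(2d+1,d)\le 4d+4$ for every $d\ge 200$. Hence the conference matrix codes of Sloane and Seidel are optimal in this range, and $A(q,(q-1)/2)=2q+2$ for every prime power $q\equiv1\pmod 4$ with $q\ge401$. The same method gives $A(21,10)\le46$ and $A(25,12)\le54$, each one less than the semidefinite programming bound based on quadruples. We also lower the upper bound on $A(25,12,10)$ from $36$ to $30$. No proof uses a computer.
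\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{n} $(n,d)$ \emph{code} is a set of binary vectors of length $n$, called \emph{codewords}, any two of which differ in at least $d$ coordinates. We write $d(X,Y)$ for the number of coordinates in which $X$ and $Y$ differ, and $A(n,d)$ for the largest number of codewords in an $(n,d)$ code.

For small $n$, most of the best upper bounds on $A(n,d)$ come from Delsarte's linear program \cite{d} and its semidefinite refinements, the first of which is due to Schrijver \cite{s}. Kim and Toan \cite{kt} strengthened Schrijver's program by limiting the number of codewords at prescribed distances from two given codewords. They obtained $A(18,8)\le71$ and $A(19,8)\le131$. These two cases are now closed: \"Osterg{\aa}rd \cite{o19} showed that $A(18,8)=64$, and $A(19,8)=128$ follows. Another case treated in \cite{kt}, with the bound $57$, is $A(25,12)$, which is still open. Here the best known result is $A(25,12)\le55$, obtained by Gijswijt, Mittelmann, and Schrijver \cite{gms} from quadruples of codewords, together with $A(21,10)\le47$ (see also the tables \cite{b}).

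Both of these cases have $n=2d+1$ with $d$ even, which is the first length beyond the range of the Plotkin bound. Sloane and Seidel \cite{ss} constructed a $(2d+1,d)$ code of size $4d+4$ from any symmetric conference matrix of order $2d+2$. In the other direction, McEliece's bound \cite[Ch.~17]{ms} is asymptotically $3n$ for this length. After work of Tiet\"av\"ainen \cite{t} and of Krasikov and Litsyn \cite{kl}, Balla \cite{ba} proved that $A(n,d)\le(2+o(1))n$ whenever $n-2d=o(n^{1/3})$. For $n=2d+1$ his argument gives $2n+O(1)$. In this paper, we find the sharp constant by proving
\[
A(2d+1,d)\le 4d+4\qquad\text{for all } d\ge200 .
\]
To our knowledge, the Sloane--Seidel codes were known to be optimal only for $d=4$ \cite{bbm} and $d=8$ \cite{o11}. We also prove
\[
A(21,10)\le46\quad\text{and}\quad A(25,12)\le54 .
\]
We do not reach the bound $4d+4$ for even $d$ with $10\le d\le198$; see Remark~\ref{open}.

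Let $A(n,d,w)$ be the largest size of an $(n,d)$ code whose codewords all have exactly $w$ ones. Kim and Toan \cite{kt} gave twenty three upper bounds on $A(n,d,w)$, and Polak \cite{p} later improved several of them. Their bound $A(25,12,10)\le36$ appears to have remained the best known. We show that $A(25,12,10)\le30$.

\section{Upper Bounds on $A(n,d)$}

In this section, we compare a lower bound on the average number of distant codewords with upper bounds that hold around one or two fixed codewords. The lower bound is a form of Delsarte's inequalities of degrees one and two, with the parity refinement of \cite{bbm}. The upper bounds are of Johnson type (compare \cite{avz}), and fixing two codewords follows \cite{gms,kt}. We write $x_+=\max\{x,0\}$ and $x_-=\max\{-x,0\}$.

\subsection{The Weighted Graph of a Code}

Throughout the section, $d=2m$, $n=4m+1$, and $\C$ is an $(n,d)$ code of size $M$. Replacing the last coordinate by a parity check, we may assume that all distances are even. We regard codewords as vectors in $\{\pm1\}^n$. Put $a_{XX}=0$ and, for $X\ne Y$,
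\[
a_{XY}=\tfrac12\,d(X,Y)-m\in\{0,1,\ldots,m\},\qquad\text{so that}\quad \langle X,Y\rangle=1-4a_{XY}.
\]
We call $Y$ an \emph{$a$-neighbor} of $X$ if $a_{XY}=a$. Let $\Gamma=(a_{XY})$ and let $J$ be the all-one matrix. The Gram matrix of $\C$ is $4mI+J-4\Gamma$, so
\begin{equation}\label{psd}
\Gamma\preceq mI+\tfrac14J .
\end{equation}
Let $O(X,Y)$ be the set of coordinates where $X$ and $Y$ agree. For distinct codewords $X,Y,Z$,
\begin{equation}\label{sets}
|O(X,Y)|=2m+1-2a_{XY},\qquad |O(X,Y)\cap O(X,Z)|=m+1-a_{XY}-a_{XZ}-a_{YZ}.
\end{equation}
In particular, $a_{XY}+a_{XZ}\le m+1$. We call $\{X,X'\}$ a \emph{heavy pair} if $a_{XX'}>(m+1)/2$. Heavy pairs are therefore disjoint. A codeword in no heavy pair is called \emph{single}. Define
\[
D(X)=\sum_Y a_{XY},\qquad S(X)=\sum_Y\binom{a_{XY}}2,\qquad \delta(X)=D(X)-m-\frac M4,
\]
\[
\sigma=\sum_X X,\qquad s=\|\sigma\|^2,\qquad T=\sum_X XX^{\mathsf T},\qquad \tau=\sum_{i\ne j}T_{ij}^2 .
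\]
Sums such as $\sum S$ and $\sum\delta$ run over all codewords.

\begin{lemma}\label{cs}
If $v\in\mathbb R^n$ and $w_Y\ge0$ for all $Y\in\C$, then
\[
\Bigl(\sum_Y w_Y\langle Y,v\rangle\Bigr)^2\le\|v\|^2\Bigl(4m\sum_Y w_Y^2+\Bigl(\sum_Y w_Y\Bigr)^2\Bigr).
\]
\end{lemma}

\begin{IEEEproof}
Apply the Cauchy--Schwarz inequality to $v$ and $\sum w_YY$, and use $\Gamma\ge0$ entrywise.
\end{IEEEproof}

\begin{proposition}\label{glob}
\begin{itemize}
\item[(i)] $\langle X,\sigma\rangle=-4\delta(X)$ and $\sum\delta=-s/4$.
\item[(ii)] $32\sum S=(4m-2)M^2-16m(m+1)M+\tau+2s$.
\item[(iii)] $16\sum\delta^2=\sigma^{\mathsf T}T\sigma\le(M+\sqrt\tau)s$.
\item[(iv)] $16\sum\delta_\pm^2\le(4m+M_\pm)s$, where $M_\pm$ is the number of codewords with $\pm\delta>0$.
\item[(v)] If $M$ is odd, then $\tau\ge n(n-1)$ and $s\ge n$.
\end{itemize}
\end{proposition}

\begin{IEEEproof}
Summing a row of the Gram matrix gives (i). For (ii), the product $(\langle X,Y\rangle-1)(\langle X,Y\rangle+3)$ equals $32\binom{a_{XY}}2$ if $X\ne Y$ and $16m(m+1)$ if $X=Y$. Its sum over all ordered pairs is $\tr T^2+2s-3M^2$, and $\tr T^2=nM^2+\tau$. Part (iii) follows from (i), since $T-MI$ has Frobenius norm $\sqrt\tau$. Part (iv) follows from Lemma~\ref{cs} with $v=\sigma$ and $w=\delta_\pm$, since $(\sum w)^2\le M_\pm\sum w^2$. In (v), all entries of $T$ and $\sigma$ are odd.
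\end{IEEEproof}

\subsection{New Constraints}

\subsubsection{One Codeword}

\begin{lemma}\label{one}
For every $X\in\C$,
\[
S(X)\le\frac{m^2}2+\frac{(D(X)-m)^2}{8m}.
\]
\end{lemma}

\begin{IEEEproof}
We may assume that $2S(X)>m^2$. Put $w_Y=(a_{XY}-1)_+$, $R=\sum w_Y$, and $P=\sum w_Y^2$. Then $2S(X)=P+R\le R^2+R$, so $R\ge m$. Since $R^2/P$ is at most the number of positive $w_Y$, the number $D'=R+R^2/P$ satisfies $m\le D'\le D(X)$. Also $R/P=D'/(2S(X))\le D'/m^2$, whence $R^2/P\le D'^2/m^2$.

Lemma~\ref{cs} with $v=X$ gives $(4P+3R)^2\le(4m+1)(4mP+R^2)$. Dividing by $16P$, we get
\[
2S(X)\le m^2+\frac m4-\frac{D'}2+\frac{mR^2}{4P}\le m^2+\frac{(D'-m)^2}{4m},
\]
and the lemma follows.
\end{IEEEproof}

\subsubsection{Two Codewords}

For distinct codewords $X,X'$, put $a=a_{XX'}$ and $t=m-a$. For each other codeword $Y$, put $b_Y=a_{XY}+a_{X'Y}$. Let $N_r$ be the number of $Y$ with $b_Y=r$, and let
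\[
N=\sum_{r\ge2}N_r,\qquad \Delta=\sum_Yb_Y,\qquad B=\sum_Y\binom{b_Y}2 .
\]
Clearly,
\begin{equation}\label{pairsum}
N\le\Delta/2,\qquad D(X)+D(X')=2a+\Delta,\qquad S(X)+S(X')\le a(a-1)+B .
\end{equation}

\begin{lemma}\label{two}
We have $b_Y\le t+1$ for all $Y\ne X,X'$. If $0\le w_Y\le(b_Y-1)_+$, $R=\sum w_Y$, and $P=\sum w_Y^2$, then
\begin{equation}\label{e1}
(2P+R)^2\le(2t+1)(4mP+R^2).
\end{equation}
Furthermore,
\begin{equation}\label{e2}
B\le m\bigl(t+\tfrac12\bigr)+\frac{tN}4\qquad\text{and}\qquad 8B\Bigl(B-m\bigl(t+\tfrac12\bigr)\Bigr)\le t\Delta^2 .
\end{equation}
In particular, $B=0$ if $t=0$, and $B=N\le2m$ if $t=1$.
\end{lemma}

\begin{IEEEproof}
The vector $e=(X+X')/2$ has $2t+1$ nonzero entries, each $\pm1$, and $\langle Y,e\rangle=1-2b_Y$. Hence $b_Y\le t+1$. If $w_Y>0$, then $-\langle Y,e\rangle\ge2w_Y+1$, so Lemma~\ref{cs} with $v=e$ gives (\ref{e1}).

For (\ref{e2}), assume that $B>0$ and take $w_Y=(b_Y-1)_+$. Then $2B=P+R$, and (\ref{e1}) becomes $B\le m(t+\frac12)+tR^2/(4P)$. We have $R^2/P\le N$. Thus $2BR/P=R+R^2/P\le R+N\le\Delta$, and so $R^2/P\le\Delta^2/(2B)$. These two bounds on $R^2/P$ give (\ref{e2}).
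\end{IEEEproof}

\subsubsection{Single Codewords}

The next lemma uses the nonnegativity of the traces of powers of a nonnegative matrix. Balla \cite{ba} used this idea with the third power.

\begin{lemma}\label{spec}
Let $m\ge100$ and $M=8m+5$. Suppose that the set $U$ of single codewords is nonempty, and put $Q(X)=\sum_{Y\in U}a_{XY}^2$. Then the average of $Q$ over $U$ is less than $0.85m^2$.
\end{lemma}

\begin{IEEEproof}
Denote the average by $qm^2$, and let $\Gamma_U$ be the principal submatrix of $\Gamma$ indexed by $U$. By (\ref{psd}), at most one eigenvalue of $\Gamma_U$ exceeds $m$, and that eigenvalue is at most $m+|U|/4\le3.02m$. Consider
\[
\varphi(x)=(m-x)(3x+2m)^4=16m^5+80m^4x+120m^3x^2-135mx^4-81x^5 .
\]
As $\varphi(x)\ge0$ for $x\le m$,
\[
\tr\varphi(\Gamma_U)\ge-\tfrac14|U|(11.06m)^4\ge-37.41\,m^5|U| .
\]
Now $\tr\Gamma_U=0$, $\tr\Gamma_U^2=qm^2|U|$, and $\tr\Gamma_U^5\ge0$. The entries of $\Gamma_U$ are at most $0.505m$. Counting the closed walks $XYXZX$ and $XYZYX$ therefore gives
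\[
\tr\Gamma_U^4\ge2\sum_{X\in U}Q(X)^2-\sum_{X,Y\in U}a_{XY}^4\ge(2q^2-0.256q)\,m^4|U| .
\]
Hence $270q^2-154.56q\le53.41$, which is false for $q\ge0.85$.
\end{IEEEproof}

\subsection{Optimality of Conference Matrix Codes}

\begin{theorem}\label{main}
For every $d\ge200$, $A(2d+1,d)\le4d+4$.
\end{theorem}

\begin{IEEEproof}
If $d$ is odd, then $A(2d+1,d)=A(2d+2,d+1)\le4d+4$ by the Plotkin bound \cite[Ch.~2]{ms}. So let $d=2m$ with $m\ge100$, and suppose on the contrary that $M=8m+5$. Define
\[
\pi(X)=\frac{(D(X)-2.2m)_+^2}{5.4m},\qquad E(X)=S(X)-\binom m2-\frac m{30}-\pi(X).
\]
We show that $\sum E\ge0$ and then that $\sum E<0$.

\emph{Step 1: the lower bound.} Put $h=\sqrt\tau/8+M/24$. By Proposition~\ref{glob} (i) and (iii),
\[
\sum(\delta+h)^2\le\frac{(M+\sqrt\tau-8h)s}{16}+Mh^2=\frac{Ms}{24}+Mh^2 .
\]
Also,
\[
\frac\tau{32}-\frac32h^2=\frac{(\sqrt\tau-M)^2}{128}-\frac{M^2}{96}\ge-\frac{M^2}{96}.
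\]
Proposition~\ref{glob} (ii) now gives
\[
\sum S=M\Bigl(\binom m2+\frac m8-\frac5{16}\Bigr)+\frac\tau{32}+\frac s{16}
\ge M\Bigl(\binom m2+\frac m{24}-\frac{35}{96}\Bigr)+\frac3{2M}\sum(\delta+h)^2 .
\]
By Proposition~\ref{glob} (v), $\sqrt\tau\ge4m$, so $\delta+h\ge D-\frac{13m}6-\frac{25}{24}\ge D-2.2m$. Since $\frac3{2M}\ge\frac1{5.4m}$ and $\frac m{24}-\frac{35}{96}\ge\frac m{30}$, we obtain $\sum E\ge0$.

\emph{Step 2: heavy pairs.} Let $\{X,X'\}$ be a heavy pair, so that $t<m/2$. By (\ref{pairsum}) and convexity,
\[
E(X)+E(X')\le B-t(2m-1-t)-\frac m{15}-\frac{(\Delta-2.4m-2t)_+^2}{10.8m}.
\]
If $t\le1$, then Lemma~\ref{two} gives
\begin{equation}\label{h1}
E(X)+E(X')\le2-m/15<0 .
\end{equation}
If $t\ge2$, then $\beta=B/m$ and $u=\Delta/m$ satisfy the hypotheses of Lemma~\ref{app} in the appendix, by (\ref{pairsum}) and (\ref{e2}). That lemma gives
\begin{equation}\label{h2}
E(X)+E(X')+B/6\le-m/15<0 .
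\end{equation}

\emph{Step 3: single codewords.} For $X\in U$, let $K(X)$ be the sum of $\binom{a_{XY}}2$ over all $Y$ that lie in a heavy pair with $t\ge2$. If $Y$ lies in a heavy pair with $t\le1$, then $a_{XY}\le2$ by Lemma~\ref{two}, so $\binom{a_{XY}}2\le a_{XY}/2$. Therefore,
\[
S(X)\le\tfrac12Q(X)+\tfrac12D(X)+K(X).
\]
Add $\frac16$ times this inequality to $\frac56$ times that of Lemma~\ref{one}. With $y=(D(X)/m-2.2)_+$, we get
\[
E(X)-\frac{K(X)}6\le\frac{Q(X)-m^2}{12}+\frac{7m}{15}+m\Bigl[\frac5{48}(1.2+y)^2+\frac{2.2+y}{12}-\frac{y^2}{5.4}\Bigr].
\]
The bracket is at most $\frac13+\frac y3-0.08y^2<0.69$. So if $U$ is nonempty, then Lemma~\ref{spec} gives
\begin{equation}\label{h3}
\sum_{X\in U}\Bigl(E(X)-\frac{K(X)}6\Bigr)\le m|U|\Bigl(1.16-\frac m{80}\Bigr)<0 .
\end{equation}

Finally, $\sum_{X\in U}K(X)$ is at most the sum of $B$ over the heavy pairs with $t\ge2$. Adding (\ref{h1}) and (\ref{h2}) over all heavy pairs to (\ref{h3}), we get $\sum E<0$, which contradicts Step 1.
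\end{IEEEproof}

\begin{corollary}
If $d\ge200$ and there is a symmetric conference matrix of order $2d+2$, then $A(2d+1,d)=4d+4$. In particular, $A(q,(q-1)/2)=2q+2$ for every prime power $q\equiv1\pmod4$ with $q\ge401$.
\end{corollary}

\begin{IEEEproof}
A symmetric conference matrix of order $n+1$ yields an $(n,(n-1)/2)$ code of size $2n+2$, and Paley's construction gives such a matrix when $n\equiv1\pmod4$ is a prime power (see \cite{ss} or \cite[Ch.~2]{ms}). Now apply Theorem~\ref{main}.
\end{IEEEproof}

A slightly weaker bound holds for much smaller $d$.

\begin{proposition}\label{mid}
For every even $d\ge28$, $A(2d+1,d)\le4d+12$.
\end{proposition}

\begin{IEEEproof}
Suppose that $M=8m+13$. Since $\Gamma$ is nonnegative, its norm is its largest eigenvalue, which is at most $m+M/4$ by (\ref{psd}). Hence $\sum D^2\le M(m+M/4)^2$. By Proposition~\ref{glob} (i), it follows that $\sum(D-m)^2\le M^3/16+ms/2$. Summing Lemma~\ref{one} over $\C$ and comparing with Proposition~\ref{glob} (ii) and (v), we get
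\[
\frac m8+\frac{m(4m+1)}{8(8m+13)}\le\frac{39}{16}+\frac{169}{128m}.
\]
This is false for $m=14$, and by monotonicity for all larger $m$.
\end{IEEEproof}

\subsection{An Upper Bound on $A(21,10)$}

\begin{theorem}\label{t21}
$A(21,10)\le46$.
\end{theorem}

\begin{IEEEproof}
Suppose that $m=5$ and $M=47$, so that $D-11=\delta+5.75$. Define $g=41S-(D-11)_+^2$.

Let $\lambda=\min\{87,47+\sqrt\tau\}$. By Proposition~\ref{glob} (iii) and (iv), $16\sum\delta^2\le\lambda s$. Parts (i) and (ii) then give
\[
\sum g\ge47\cdot435.875+\frac{41\tau}{32}+\frac{(87-\lambda)s}{16}.
\]
The last two terms add up to more than $550$. This is clear if $\tau\ge430$, and otherwise it follows from $\tau\ge420$, $s\ge21$, and $\lambda<68$. Hence the average of $g$ exceeds $447.5$. We show that this is impossible.

A heavy pair has $a=5$ or $a=4$. We use (\ref{pairsum}) and Lemma~\ref{two}. If $a=5$, then $g(X)+g(X')\le820$. If $a=4$, then $N\le10$ and
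\[
g(X)+g(X')\le41(12+N)-\tfrac12(2N-14)_+^2\le884 .
\]
So the average of $g$ over a heavy pair is less than $447.5$.

Say that a single codeword $X$ has \emph{type} $(j,k)$ if it has $j$ $3$-neighbors and $k$ $2$-neighbors. By (\ref{sets}), the corresponding sets $O(X,Y)$ are $j$ disjoint $5$-sets and $k$ $7$-sets. Each $7$-set meets each $5$-set in at most one point and each other $7$-set in at most two points. Thus $j\le4$, and $k=0$ if $j=4$. If $j=3$, then each $7$-set contains at least four of the six points outside the $5$-sets. When $k\ge2$, the $7$-sets must omit disjoint pairs of these six points, so $k\le3$. We have
\[
g(X)\le\gamma(j,k):=41(3j+k)-(3j+2k-11)_+^2 .
\]
For $j\le1$, $\gamma\le392$. For $j\ge2$, $\gamma$ is bounded as follows.
\[
\begin{array}{c|cccccc|ccc|c}
(j,k)&(2,\le4)&(2,5)&(2,6)&(2,7)&(2,8)&(2,\ge9)&(3,\le1)&(3,2)&(3,3)&(4,0)\\\hline
\gamma\le&401&426&443&452&453&446&410&447&476&491
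\end{array}
\]

Now let $a_{XX'}=3$. Both codewords are single by (\ref{sets}). Let their types be $(j,k)$ and $(j',k')$, and put $p=j+j'-2$ and $r=k+k'$. Apply (\ref{e1}) with $w_Y=(a_{XY}-1)_++(a_{X'Y}-1)_+$. Since $b_Y\le3$, we have $P=4p+r$ and $R=2p+r$, and so
\[
20p^2+10pr+r^2\le100p+25r .
\]
Hence $j+j'\le7$, and $k+k'\le13,8,4,0$ for $j+j'=4,5,6,7$, respectively.

Let a codeword of type $(j,k)$ with $j\ge1$ give the \emph{share} $(\gamma(j,k)-447.5)/j$ to each pair that it forms with a $3$-neighbor. Only four types give a positive share. If $j'=1$, then the share of $X'$ is below $-55$. The other possibilities are listed below.
\[
\begin{array}{c|c|c|c}
\text{type of }X&\text{share of }X&\text{types of }X'\text{ with }j'\ge2&\text{share of }X'\\\hline
(2,7)&2.25&(2,\le6),\ (3,\le1)&\le-2.25\\
(2,8)&2.75&(2,\le5),\ (3,0)&\le-10.75\\
(3,3)&9.5&(2,\le5),\ (3,\le1)&\le-10.75\\
(4,0)&10.875&(2,\le4),\ (3,0)&\le-23.25
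\end{array}
\]
No pair receives a positive total. Therefore $\sum(g-447.5)\le0$, a contradiction.
\end{IEEEproof}

\subsection{An Upper Bound on $A(25,12)$}

In this subsection we suppose that $m=6$ and $M=55$, so that $\delta=D-19.75$. Put $\theta=\tau+2s$ and
\[
\varepsilon(X)=15-2S(X)+D(X)=15-\sum_Ya_{XY}(a_{XY}-2).
\]
Proposition~\ref{glob} (i) and (ii) give
\begin{equation}\label{eps}
16\sum\varepsilon=990-\theta-4s .
\end{equation}
If $X$ is single, with $j$ $3$-neighbors and $l$ $1$-neighbors, then $\varepsilon(X)=15-3j+l$. By (\ref{sets}), the $3$-neighbors give $7$-subsets of the $25$ coordinates that pairwise meet in at most one point. Six such sets would cover at least $42-15>25$ points. So $j\le5$ and $\varepsilon(X)\ge0$.

For a heavy pair, a bar denotes the average over its two codewords. Note that $\bar\varepsilon$ is a multiple of $\frac12$.

\begin{lemma}\label{cases}
Every heavy pair satisfies one of the following conditions:
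\[
\text{(a) }\ \bar\varepsilon\ge\bar\delta+4.75;\qquad
\text{(b) }\ \bar\varepsilon\ge\max\{-\tfrac12,\ \bar\delta+2.75\};\qquad
\text{(c) }\ \bar\varepsilon\ge1 .
\]
Furthermore, $\theta<1024$.
\end{lemma}

\begin{IEEEproof}
Here $a\ge4$, so $b_Y\le3$. The two expressions for $\varepsilon$ give
\[
\bar\varepsilon-\bar\delta\ge34.75-a(a-1)-B\qquad\text{and}\qquad\bar\varepsilon\ge15-a(a-2)-\tfrac32N_3 .
\]
If $a=6$, then $B=0$ and (a) holds. If $a=5$, then $B\le12$ and $N_3=0$, so (b) holds. If $a=4$, then $B=N_2+3N_3$, and (\ref{e2}) gives $N_2+5N_3\le30$. Thus (a) holds if $N_3=6$, (b) holds if $N_3=5$, and (c) holds if $N_3\le4$.

In every case $\bar\varepsilon\ge-(\bar\delta)_-^2/19$. For (a), this follows from $(\bar\delta+9.5)^2\ge0$. For (b), a negative $\bar\varepsilon$ equals $-\frac12$, and then $\bar\delta\le-3.25$. By convexity and Proposition~\ref{glob} (iv),
\[
16\sum\varepsilon\ge-\frac{16}{19}\sum\delta_-^2\ge-\frac{79}{19}s .
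\]
So (\ref{eps}) gives $\tau+\frac{35}{19}s\le990$. As $\tau\ge600$, we get $s<212$ and $\theta\le990+\frac3{19}s<1024$.
\end{IEEEproof}

For each coordinate $i$, let $\mu_i(X)$ be the sum of $a_{XY}$ over all $Y$ with $Y_i=X_i$. Define
\[
\rho(X)=5\delta(X)^2+\sum_{i=1}^{25}\bigl(\delta(X)+12-2\mu_i(X)\bigr)^2,\qquad
W=\begin{pmatrix}0&\sigma^{\mathsf T}\\ \sigma&T-55I\end{pmatrix}.
\]
The $26\times26$ matrix $W$ has zero diagonal, and $\tr W^2=\theta$.

\begin{lemma}\label{cube}
We have $16\sum\rho=55(\theta+4s)+\tr W^3$ and $\tr W^3\le65\theta-52488$.
\end{lemma}

\begin{IEEEproof}
Put $\xi_X=(T-55I)X-\sigma$. From $TX=\sigma+24X-4\sum_Ya_{XY}Y$, we get
\[
X_i(\xi_X)_i=4\bigl(\delta(X)+12-2\mu_i(X)\bigr).
\]
Let $\hat X=(1,X)$. Then $\sum\hat X\hat X^{\mathsf T}=55I+W$ and $W\hat X=(-4\delta(X),\ \xi_X+2\sigma)$. By Proposition~\ref{glob} (iii), $\sum_X\langle\xi_X,\sigma\rangle=16\sum\delta^2-110s$. Hence
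\[
55\theta+\tr W^3=\sum_X\|W\hat X\|^2=80\sum\delta^2+\sum_X\|\xi_X\|^2-220s=16\sum\rho-220s,
\]
which is the identity.

For the inequality, we normalize signs as in Ehlich's work on determinants \cite{e}. In the $55\times26$ matrix with rows $\hat X$, negate columns so that each has an even number of entries $-1$. This does not change the spectrum of $W$. Every off-diagonal entry $x$ of $W$ is now congruent to $3$ modulo $4$, so $x\le(x^2-3)/2$. The sum of the entries of $W$ is thus at most $(\theta-1950)/2$. Hence the least eigenvalue $-\omega$ of $W$ satisfies
\[
\omega\ge(1950-\theta)/52>17.8 .
\]
The other eigenvalues are at most $\sqrt{\theta-\omega^2}<27$. By convexity, $\omega^3+27\omega^2\ge1944\omega-20412$, the right side being the tangent at $\omega=18$. Therefore,
\[
\tr W^3\le-\omega^3+27(\theta-\omega^2)\le\Bigl(27+\frac{1944}{52}\Bigr)\theta-52488\le65\theta-52488 .
\]
\end{IEEEproof}

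\begin{lemma}\label{loc}
The function $f=\rho+120\varepsilon-30\delta$ is at least $72$ at each single codeword, and $\bar f\ge72$ for each heavy pair.
\end{lemma}

\begin{IEEEproof}
We have $f\ge5\delta^2-30\delta+120\varepsilon$. By convexity, the same inequality holds for $\bar f,\bar\delta,\bar\varepsilon$. Since $5\delta^2-30\delta\ge-45$, we are done if $\varepsilon\ge1$ (respectively $\bar\varepsilon\ge1$). In case (a) of Lemma~\ref{cases}, $\bar f\ge5(\bar\delta+9)^2+165$. In case (b) with $\bar\varepsilon<1$, either $\bar\varepsilon=-\frac12$ and $\bar\delta\le-3.25$, or $\bar\varepsilon\ge0$ and $\bar\delta\le-2.25$. Both give $\bar f>90$.

It remains to consider a single $X$ with $\varepsilon(X)=0$. Such an $X$ has five $3$-neighbors, no $1$-neighbor, and some number $k$ of $2$-neighbors, so $\delta=2k-4.75$. If $k\le1$, then $f\ge5\delta^2-30\delta>72$. Assume that $k\ge2$.

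The five $7$-sets $O(X,Y)$ cover at least $35-10=25$ points, so equality holds in this count. Thus $10$ \emph{double} points lie in two of these sets and $15$ \emph{simple} points lie in one. The $2$-neighbors give $9$-sets. By (\ref{sets}), a $9$-set meets each $7$-set in at most two points, so it contains at least eight simple points. Two $9$-sets meet in at most three points. Let $c_i$ be the number of $9$-sets containing $i$. Then
\[
\rho=5\delta^2+\sum_{i\text{ double}}(\delta-4c_i)^2+\sum_{i\text{ simple}}(\delta+6-4c_i)^2 .
\]

\emph{Case 1: $k=2$.} Here $\delta=-0.75$ and $\sum c_i=18$. For integers $c\ge0$, we have $(0.75+4c)^2\ge0.5625+6c$ and $(5.25-4c)^2\ge6c-4.4375$. So $\rho\ge49.875$ and $f\ge72.375$.

\emph{Case 2: $k=3$.} Here $\delta=1.25$. Over the simple points, $\sum c_i\ge24$ and $\sum\binom{c_i}2\le9$. Since $\binom c2\ge c-1$, with equality only for $c\in\{1,2\}$, six simple points have $c_i=1$ and nine have $c_i=2$. Over the double points, $\sum c_i=3$ and $(1.25-4c_i)^2\ge1.5625+6c_i$. So
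\[
\rho\ge7.8125+33.625+6\cdot10.5625+9\cdot0.5625=109.875,
\]
and again $f\ge72.375$.

\emph{Case 3: $k\ge4$.} Keep only four of the $9$-sets. Over the simple points, $\sum c_i\ge32$ and $\sum\binom{c_i}2\le18$. But $\binom c2\ge2c-3$ gives $\sum\binom{c_i}2\ge19$. So this case does not occur.
\end{IEEEproof}

\begin{theorem}\label{t25}
$A(25,12)\le54$.
\end{theorem}

\begin{IEEEproof}
Suppose that a code of size $55$ exists. By Lemma~\ref{loc}, $\sum f\ge3960$. Substituting (\ref{eps}), $\sum\delta=-s/4$, and the identity of Lemma~\ref{cube}, and using $s\ge25$, we get
\[
\tr W^3\ge65\theta+140s-55440\ge65\theta-51940 .
\]
This contradicts the inequality of Lemma~\ref{cube}.
\end{IEEEproof}

Table~\ref{tab} compares the new bounds for small lengths with earlier ones. The lower bounds are those listed in \cite{gms,kt}.

\begin{table}[!t]
\renewcommand{\arraystretch}{1.3}
\caption{New upper bounds for $A(n,d)$ and $A(n,d,w)$}
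\label{tab}
\centering
\begin{tabular}{|r|r|r|r|r|r|r|}
\hline
 & & & lower & best upper bound & new upper & Kim--Toan\\
$n$ & $d$ & $w$ & bound & previously known & bound & bound\\
\hline\hline
21 & 10 & & 42 & 47 \cite{gms} & 46 & \\
25 & 12 & & 52 & 55 \cite{gms} & 54 & 57\\
\hline
25 & 12 & 10 & 28 & 36 \cite{kt} & 30 & 36\\
\hline
\end{tabular}
\end{table}

\begin{remark}\label{open}
The inequality $A(2d+1,d)\le4d+4$ fails for $d=2$ and $d=6$, since $A(5,2)=16$ and $A(13,6)=32$ \cite{bbm}. It holds for odd $d$, for $d=4$ and $d=8$, and for $d\ge200$. We conjecture that $2$ and $6$ are the only exceptions, which would give $A(25,12)=52$. For even $d$ with $10\le d\le198$ we have not proved this, and we obtain only Proposition~\ref{mid} and Theorems~\ref{t21} and~\ref{t25}.
\end{remark}

\section{An Upper Bound on $A(n,d,w)$}

For $(n,d,w)=(25,12,10)$, the centered codewords have pairwise nonpositive inner products. This is the setting of Rankin's bound \cite{r}, where it is classical that the vectors split into mutually orthogonal blocks (see, for example, \cite{k}). We show that for these parameters every linearly dependent block has at least five vectors.

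\begin{theorem}
$A(25,12,10)\le30$.
\end{theorem}

\begin{IEEEproof}
Regard the code $\C$ as a family of $10$-subsets of a $25$-set, any two of which meet in at most four points. For $X\in\C$, let $\tilde X$ be its incidence vector minus $\frac25$ times the all-one vector. These vectors lie in a space of dimension $24$, and $\langle\tilde X,\tilde Y\rangle=|X\cap Y|-4$. Join $X$ and $Y$ if $|X\cap Y|<4$. Different components of this graph span orthogonal subspaces. It therefore suffices to show that every component $\mathcal K$ spans a space of dimension at least $\frac45|\mathcal K|$.

The Gram matrix of $\mathcal K$ is positive semidefinite and has the form $6I-H$, where $H$ is nonnegative and irreducible. If it is nonsingular, we are done. Otherwise, by the Perron--Frobenius theorem, it has rank $|\mathcal K|-1$ and a positive null vector $c$, which we scale to have sum $1$. Then $\sum c_X\tilde X=0$. This means that, for every point, the weights $c_X$ of the sets of $\mathcal K$ containing it add up to $\frac25$. In particular, $\mathcal K$ covers all $25$ points.

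Suppose that some point lies in only one set $X\in\mathcal K$. Then $c_X=\frac25$, so $X$ is disjoint from all other sets of $\mathcal K$. Two $10$-subsets of the remaining $15$ points share at least five points, so $\mathcal K$ has at most one other set. Then $\mathcal K$ covers at most $20$ points, a contradiction.

Hence every point lies in at least two sets of $\mathcal K$. Thus $10|\mathcal K|\ge50$, and $|\mathcal K|-1\ge\frac45|\mathcal K|$.
\end{IEEEproof}

\appendix[An Elementary Inequality]

The following inequality was used in Step 2 of the proof of Theorem~\ref{main}.

\begin{lemma}\label{app}
Let $m\ge100$ and let $t$ be an integer with $2\le t\le m/2$. Put $\alpha=2-(t+1)/m$ and $c=2.4+2t/m$. If $\beta,u\ge0$ satisfy
\[
\beta\le t+\frac12+\frac{tu}8\qquad\text{and}\qquad8\beta\Bigl(\beta-t-\frac12\Bigr)\le tu^2,
\]
then
\[
\frac76\beta\le t\alpha+\frac{(u-c)_+^2}{10.8}.
\]
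\end{lemma}

\begin{IEEEproof}
\emph{Case 1: $t\le4$.} Here $\alpha\ge1.95$ and $c\le2.48$. Put $k=7t/48$. Since $ky\le2.7k^2+y^2/10.8$ for all $y$, the first hypothesis gives
\[
\frac76\beta-\frac{(u-c)_+^2}{10.8}\le\frac76\Bigl(t+\frac12\Bigr)+2.48k+2.7k^2 .
\]
For $t=2,3,4$, the right side is less than $3.87$, $5.69$, $7.62$, respectively, and hence less than $1.95t$.

\emph{Case 2: $t\ge5$.} Suppose that the conclusion fails, and write $\beta=tz$. Then
\[
u^2\le5c^2+\tfrac54(u-c)_+^2<5c^2+t(15.75z-13.5\alpha).
\]
The second hypothesis says that $8z^2-(8+4/t)z\le u^2/t$. Hence
\[
13.5\alpha-\frac{5c^2}t<\Bigl(23.75+\frac4t\Bigr)z-8z^2\le\frac{(23.75+4/t)^2}{32}\le17.63+\frac{6.04}t .
\]
Now $13.5\alpha\ge26.865-13.5t/m$ and $5c^2/t\le28.8/t+0.58$. Therefore,
\[
8.655<\frac{34.84}t+\frac{13.5t}m .
\]
The right side is convex in $t$, and it is less than $7.7$ both at $t=5$ and at $t=m/2$. This is a contradiction.
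\end{IEEEproof}

\end{document}
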